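\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Double Veronese cones of index 2]
{Mori structures on double Veronese cones of index 2 and degree 1 in every dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bas}{Bas}
\DeclareMathOperator{\Sing}{Sing}
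\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Let $U$ be a smooth hypersurface of degree $2n$ in $\PP(1^n,2,n)$, where $n$ is odd. It is an $n$-dimensional Fano variety of index 2 and degree 1. We prove that its only Mori structures are $U$ itself and the fibrations given by pencils in $|-\frac12K_U|$. Hence $\Bir(U)=\Aut(U)$, and $U$ is neither rational nor birational to a conic bundle. For $n=3$ this is Grinenko's theorem. We obtain it for all $n\ge5$ and all smooth $U$, with no generality assumption.
\end{abstract}

\maketitle

\section{Preliminaries.}\label{sec1}

We work over $\CC$. Let $n\ge3$ be odd, and let $U\subset\PP(1^n,2,n)$ be a non-singular hypersurface of degree $2n$,
$$
w^2=\Phi(x_1,\dots,x_n,z),\qquad \Phi(0,\dots,0,z)=z^n .
$$
It is a double cover of $\PP(1^n,2)$, the cone over the second Veronese embedding of $\PP^{n-1}$. We call $U$ a \emph{double Veronese cone of index 2}. Adjunction and the Lefschetz theorem \cite{Mori} give
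$$
\Pic(U)=\ZZ H,\qquad K_U=-2H,\qquad H^n=1,\qquad \dim|H|=n-1 .
$$
Elements of $|H|$ will be called hyperplanes. Let $\cP$ be the family of intersections of two distinct hyperplanes. For $P\in\cP$, the pencil $|H-P|$ turns the blow-up $U_P$ of $U$ along $P$ into a Mori fibration $U_P\to\PP^1$.

As in \cite{Grin}, ${\mathcal{MS}}(U)$ denotes the set of Mori fibrations birational to $U$. Fano models are taken up to isomorphism, and the other models up to birational maps that induce birational maps of the bases.

\begin{theorem}\label{main}
Let $U$ be any non-singular double Veronese cone of index 2, of any dimension $n\ge3$. Then
$$
{\mathcal{MS}}(U)=\{U\}\cup\{U_P\to\PP^1:\ P\in\cP\},
$$
and $\Bir(U)=\Aut(U)$. In particular, $U$ is not rational and is not birational to a conic bundle.

Moreover, if $n\ge5$, the general fibers of any dominant rational map from $U$ to a variety of positive dimension, provided they are irreducible and uniruled, are the general members of a pencil $|H-P|$.
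\end{theorem}

The case $n=3$ is the main theorem of Grinenko \cite{Grin}, and we do not re-prove it. \emph{From now on $n\ge5$.}

In higher dimensions, statements of this kind were proved by Pukhlikov for general double spaces \cite{PDS} and general hypersurfaces \cite{PH} of index 2, and later for their mildly singular degenerations \cite{PSH,PSD}. All these results require conditions of general position at every point. Singular three-dimensional double Veronese cones are studied in \cite{Pro}. Quantum cohomology has recently given the non-rationality of all smooth members of most families of weighted Fano complete intersection fourfolds \cite{CHL}, but no description of their Mori structures.

Without a generality assumption, the main difficulty is that an element $P\in\cP$ may fail to be log canonical, while the self-intersection of a linear system may be supported on $P$ alone. De Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, developing ideas of Corti and Pukhlikov, bound the singularities of a linear system by projecting its self-intersection onto a hypersurface. This deals with the components not in $\cP$. To deal with the others, we project one dimension further and intersect them with a \emph{derivative} of the linear system. Proposition \ref{local} lets us choose the method separately for each component.

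The overall plan is that of \cite{Grin}. Section \ref{sec2} proves the local inequality. Section \ref{sec3} describes $U$, $U_P$ and their projections. Section \ref{sec4} treats linear systems on $U$. Sections \ref{sec5} and \ref{sec6} exclude super-maximal singularities, a notion due to Pukhlikov \cite{PdP}, at the non-singular and the singular points of $U_P$. The theorem is deduced in section \ref{sec7}.

\section{Maximal singularities and a local inequality.}\label{sec2}

By a valuation of a variety $W$ we mean the order of vanishing $v$ along a prime divisor over $W$. Its log discrepancy is denoted by $A_W(v)$. If $W\dashrightarrow B$ is dominant, the restriction of $v$ to $\CC(B)$ is trivial or a positive integral multiple of a valuation of $B$, and we define $A_B(v)$ by homogeneity.

It will suffice to study pencils. Let $\cM$ be a pencil without fixed components, generated by $g_1,g_2$, and let $D=c\cM$ with $c>0$. We put $v(D)=c\min_i v(g_i)$ and $D^2=c^2\dv g_1\cdot\dv g_2$. In other intersection products $D$ stands for $c$ times a general member.

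We use inversion of adjunction \cite{Kaw} and the connectedness theorem \cite{KM}, and abbreviate ``log canonical'' to ``lc''. We also use the following standard facts.
\begin{itemize}
\item[(F1)] Suppose that $W$ is smooth at the generic point of the center of $v$, that the center has codimension at least 2, and that $D$ has multiplicity at most 1 along it. Then $v(D)\le A_W(v)-1$. The same holds for effective $\QQ$-divisors.
\item[(F2)] Suppose that $W$ is smooth at the generic point of the center of $v$, that the center has codimension at least 3, and that $v(D)>A_W(v)-1$. Then $D^2$ has multiplicity greater than 4 along the center. The same bound holds at a non-lc point of $D$ on a smooth surface \cite{Corti,Pess}.
\end{itemize}

\noindent{\bf The local situation.} Let $(W,p)\to B$ be a germ of a morphism of relative dimension 2 to a smooth variety, of one of the following types.
\begin{itemize}
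\item[I.] The morphism is smooth, and $\xi,w$ are coordinates along its fibers.
\item[II.] The germ is isomorphic, \'etale locally, to that of the hypersurface $\xi\xi'=w^2-f_0$ in $B\times\Aff^3$ at a point where $\xi=\xi'=w=0$. Here $f_0$ is a function on $B$.
\end{itemize}
Let $v$ be a valuation, non-trivial on $\CC(B)$, whose center contains $p$ and is finite over $B$ near $p$. In type II we assume that the center is $p$. We also assume that $\Bas\cM$ does not contain the fiber through $p$.

Extend $v$ to an algebraic closure of $\CC(W)$. Let $u\in\CC(W)$ be transcendental over $\CC(B)$. Since $v$ is divisorial, its restriction to $\overline{\CC(B)}(u)$ is a Gauss valuation: for some $c_0\in\overline{\CC(B)}$,
$$
v\Bigl(\sum a_i(u-c_0)^i\Bigr)=\min_i\bigl(v(a_i)+i\,r(u)\bigr).
$$
We call $r(u)$ the \emph{depth} of $u$ over $\CC(B)$. If $u$ is regular at $p$ and is used to map $W$ to $B\times\Aff^1$, then
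\begin{equation}\label{depth}
r(u)=\max_{c'\in\overline{\CC(B)}}v(u-c')=A_{B\times\Aff^1}(v)-A_B(v).
\end{equation}
Put $r=r(\xi)$, and let $\rho_0$ be the depth of $w$ over $\CC(B)(\xi)$. Define
$$
\begin{array}{lll}
\eps=0,&\rho=\rho_0&\text{in type I},\\[2pt]
\eps=\min\{\tfrac12v(\xi),v(w)\},&\rho=\rho_0-v(\xi)+\eps&\text{in type II}.
\end{array}
$$
In type II the relative canonical sheaf is generated by $d\xi\wedge dw/\xi$. So in both types
\begin{equation}\label{discr}
A_W(v)-1=a+r+\rho-\eps,\qquad\text{where}\quad a=A_B(v)-1 .
\end{equation}

Take a finite extension of $\CC(B)$ containing the elements $c_0$, and elements of value $r(u)$, for the finitely many functions $u$ to be considered. Complete its valuation ring and pass to the algebraic closure of the residue field. We get a discrete valuation ring $R$, with a uniformizer $\pi$. The valuation $v$ extends to $W\times_B\operatorname{Spec}R$, and its center there is a closed point. Let $(\cO,\mathfrak m)$ be the completed local ring of this point. It is Cohen--Macaulay of dimension 3.

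For an integral curve $\Gamma\subset\operatorname{Spec}\cO$ put
$$
\psi(\Gamma)=\inf\left\{\frac{v(\pi)\,(\Gamma\cdot\dv h)}{v(h)}:\ h\in\mathfrak m,\ h|_\Gamma\ne0\right\},
$$
and extend $\psi$ to 1-cycles by linearity. The preimage of $\Bas\cM$ in $\operatorname{Spec}\cO$ has dimension at most 1. Since $B$ is smooth, each component $Y$ of $D^2$ therefore has a refined pull-back \cite[Chapters 6, 7]{Ful}, which is an effective 1-cycle. We write $\psi(Y)$ for the value of $\psi$ on this cycle.

\begin{proposition}\label{local}
We have
$$
\psi(D^2)\ge\frac{v(D)^2}{r\rho}\ge\frac{4\,(v(D)-\rho)}{r}.
$$
\end{proposition}

\begin{proof}
Let $I_N=\{h\in\cO: v(h)\ge N\}$. We first show that
\begin{equation}\label{vol}
\operatorname{length}\cO/I_N\ge\frac{N^3}{6\,v(\pi)\,r\rho}-O(N^2).
\end{equation}
In type I, filter $R[\xi][w]$ by the degree $j$ in $w$. The leading coefficient of an element of $I_N$ of degree $j$ has value at least $N-j\rho$. The elements of $R[\xi]$ of value at least $M$ form an ideal of colength $M^2/(2v(\pi)r)+O(M)$. Summing over $j$ gives \eqref{vol}.

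In type II with $\eps=\frac12v(\xi)$, use the $R[\xi]$-basis $\xi'^{\,i}w^l$, $l\in\{0,1\}$. As a polynomial in $w$, this monomial has degree $j=2i+l$ and leading coefficient $\xi^{-i}$. So the top coefficient of an element of $I_N$ has value at least $N-j\rho_0+iv(\xi)\ge N-j\rho-\eps$, and the same count applies. In type II with $\eps=v(w)$, use the subring $R[\xi][\xi']$. Over $\CC(B)(\xi)$ we have $d\xi'=2w\,dw/\xi$, so the depth of $\xi'$ over this field is $\rho_0+v(w)-v(\xi)=\rho$. This proves \eqref{vol}.

Let $g_1,g_2,h$ be a system of parameters of $\cO$. Raise them to powers of a common value, and apply \eqref{vol} to the powers of the ideal that they generate. We get
$$
v(\pi)\,(\dv g_1\cdot\dv g_2\cdot\dv h)\ge\frac{v(g_1)v(g_2)v(h)}{r\rho}.
$$
For each component $\Gamma$ of $\dv g_1\cdot\dv g_2$ choose $h_\Gamma$ that almost attains $\psi(\Gamma)$. After taking powers, all the $h_\Gamma$ have the same value. A general linear combination $h$ of them has at least this value, and $\Gamma\cdot\dv h\le\Gamma\cdot\dv h_\Gamma$ for every $\Gamma$. This gives the first inequality. The second is $(v(D)-2\rho)^2\ge0$.
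\end{proof}

\begin{lemma}\label{upper}
Let $Y$ be an effective combination of components of $D^2$.

{\rm (a)} Let $h$ be regular at $p$, with $v(h)>0$. Suppose that $Y\cdot\dv h$ is defined and finite over $B$, and let $G$ be its push-forward to $B$. Then $\psi(Y)\le v(G)/v(h)$.

{\rm (b)} Let $u$ be regular at $p$. Suppose that $Y$ is finite over $B\times\Aff^1$ under the map given by $u$, and let $G$ be its push-forward. Then $\psi(Y)\le v(G)/r(u)$.
\end{lemma}

\begin{proof}
Refined pull-back commutes with push-forward and with intersection with Cartier divisors. This gives (a). For (b), add to $c_0$ a general element of $R$ of value $r(u)$. Then $v(u-c_0)=r(u)$, and the equation of $G$, evaluated at $u=c_0$, has value $v(G)$. Now take $h=u-c_0$.
\end{proof}

The next two lemmas supply functions $h$ of large value.

\begin{lemma}\label{deriv}
Let $\phi:(W,p)\to S$ be a dominant morphism to a smooth variety of dimension $\dim W-1$. Let $\Omega_W,\Omega_S$ be local generators of the canonical sheaves, and define a derivation $\zeta$ by $(\zeta h)\,\Omega_W=dh\wedge\phi^*\Omega_S$. Then
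$$
v(\zeta h)\ge v(h)-A_W(v)+A_S(v).
$$
\end{lemma}

\begin{proof}
Pass to models on which $v$ and its restriction are given by divisors. The form $dh/h$ is logarithmic, and logarithmic forms pull back to logarithmic forms. Hence $dh\wedge\phi^*\Omega_S$ has order at least $v(h)+A_S(v)$ as a logarithmic form, while $\Omega_W$ has order $A_W(v)$.
\end{proof}

\begin{lemma}\label{conj}
Suppose that $v(w)>0$. Let $\iota$ be the involution over $B$ that changes the sign of $w$ and fixes $\xi$ (and $\xi'$). Then every $g$ regular at $p$ satisfies
$$
v(\iota g)\ge\frac{v(w)-\eps}{\rho}\,v(g).
$$
\end{lemma}

\begin{proof}
We may assume that $v(w)>\eps$, so that $\rho=\rho_0-\eps$. Over the algebraic closure of $\CC(B)(\xi)$, the valuation $v$ is a Gauss valuation of depth $\rho_0\ge v(w)$ in the variable $w$. For $\eps<d\le\rho_0$ let $v_d$ be the Gauss valuation with the same center and depth $d$.

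In type II we have $v(f_0)>v(\xi)=2\eps$, so $v_d(\xi')>0$. Thus in both types $g$ expands into a power series in $w$ that converges for all these $v_d$. The function $d\mapsto v_d(g)$ is non-negative, non-decreasing and concave. For $d=v(w)$ the valuation $v_d$ is $\iota$-invariant. Therefore
$$
v(\iota g)\ge v_d(\iota g)=v_d(g)\ge\frac{d-\eps}{\rho_0-\eps}\,v(g).\qedhere
$$
\end{proof}

\section{Geometric constructions.}\label{sec3}

\noindent{\bf Subvarieties of $U$.} The degree of a cycle on $U$ is taken with respect to $H$. Let $\iota$ be the involution $w\mapsto-w$. The system $|H|$ has a single base point $O$, and the $x_i$ give local coordinates there. The closures of the fibers of $U\dashrightarrow\PP^{n-1}$ are curves of degree 1 through $O$. They are integral because $n$ is odd. They have at most double points, and they are smooth where $w\ne0$. We write $C_p$ for the curve through a point $p\ne O$.

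The partial derivatives of $w^2-\Phi$ have no common zero. At a singular point of $\{x_1=0\}\cap U$ all of them but one vanish, and at a singular point of $\{x_1=x_2=0\}\cap U$ all but two vanish. Hence a hyperplane has finitely many singular points, and $\dim\Sing P\le1$ for $P\in\cP$. All these varieties are normal and irreducible. At a given point at most one hyperplane is singular.

\begin{lemma}\label{mult}
Let $Y$ be an effective cycle of positive dimension on $U$. Then $\mult_pY\le2\deg Y$ for every $p$, and $\mult_pY\le\deg Y$ if $w(p)\ne0$. If $Y$ has codimension 2, the locus where $\mult_pY>\deg Y$ has dimension at most 1.
\end{lemma}

\begin{proof}
The case $p=O$ is clear. For $p\neq O$, cut $Y$ down to a curve by general hyperplanes through $p$. Their base locus is $C_p$, so each component other than $C_p$ has multiplicity at $p$ at most its degree. Thus $\mult_pY\le\mult_pC_p\cdot\deg Y$.

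Let $Y$ be irreducible of codimension 2, with $\mult_pY>\deg Y$. Then $C_p$ is singular at $p$, and hence so is some hyperplane $T_p$. We have $Y\subset T_p$, since otherwise $2\mult_pY\le\mult_p(Y\cdot T_p)\le2\deg Y$. The hyperplanes containing $Y$ form at most a pencil, and each has finitely many singular points.
\end{proof}

\noindent{\bf Projections.} Write $\bP_m=\PP(1^m,2)$. The degree of a divisor on $\bP_m$ is the degree of its equation. Divisors of degrees 1 and 2 are called hyperplanes and quadrics. A general quadric through a non-singular point is isomorphic to $\PP^{m-1}$. Restricting to it, we see that the multiplicity of a divisor at such a point is at most its degree.

Consider a derivation
$$
\partial=\sum c_i\frac{\partial}{\partial x_i}+\ell(x)\frac{\partial}{\partial z},
$$
where $c\ne0$ is a constant vector and $\ell$ is a linear form. In suitable homogeneous coordinates it is $\partial/\partial x_m$, so it defines a projection $\bP_m\dashrightarrow\bP_{m-1}$ from a point. For general $\partial$, this point and the direction of $\partial$ at a given non-singular point are general.

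Take general projections $\bP_n\dashrightarrow S=\bP_{n-1}\dashrightarrow B=\bP_{n-2}$. The induced maps from $U$ are finite morphisms on any given closed subset of codimension 2. If a cycle of degree $k$ in this subset is pushed forward to a divisor, the divisor has degree $2k$. A given $P\in\cP$ becomes a double cover $w^2=f_P$ of $B$. The polynomial $f_P$ has degree $2n$ and contains $z^n$, and its zero locus has a singular set of dimension at most 1. We denote this zero locus by $f_P$ too.

\begin{lemma}\label{isol}
{\rm (a)} Let $\Delta$ be an effective $\QQ$-divisor, either of degree at most $m+1$ on $\bP_m$, $m\ge2$, or of degree at most 2 on $\PP^2$. Then no non-singular point is an isolated point of the non-lc locus of $\Delta$.

{\rm (b)} Let $G\subset\bP_m$ be a prime divisor of degree $k\ge2$, $m\geq2$. Then $\frac2kG$ is lc away from the vertex. If $m\ge4$, then $\frac2kv(G)\le A_{\bP_m}(v)-1$ for every valuation whose center is a curve or a non-singular point.
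\end{lemma}

\begin{proof}
(a) Otherwise, decrease $\Delta$ slightly and add a hyperplane that misses the point. The new pair has ample anti-log canonical class and disconnected non-klt locus, which contradicts the connectedness theorem.

(b) For $m=2$ apply (a). For $m\ge3$ and a non-singular point $p$, cut by a general quadric and $m-3$ general hyperplanes through $p$. We get a reduced curve of degree $k$ on $\PP^2$, to which (a) applies. By inversion of adjunction, $\frac2kG$ is lc at $p$, with minimal log discrepancy at least $m-2$. The minimal log discrepancy at the generic point of a curve is one less than at a general closed point of it \cite{Amb}.
\end{proof}

\begin{lemma}\label{base}
Let $f=f_P$, let $\Theta$ be an effective $\QQ$-divisor of degree 1 on $B=\bP_{n-2}$, and let $Y$ be a general hyperplane through a non-singular point $p\in B$. Then the divisors
$$
Y+\tfrac3{10}f\qquad\text{and}\qquad Y+\Theta+\tfrac15f
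$$
are lc at $p$.
\end{lemma}

\begin{proof}
By inversion of adjunction we may work on $Y\cong\bP_{n-3}$. The hyperplanes through $p$ have a ruling of the cone as their base locus, and $f$ misses the vertex. So $f|_Y$ has finitely many singular points, by Bertini's theorem. The first claim follows from lemma \ref{isol}(a), because $\frac35n\le n-2$.

For the second claim we may assume, by convexity, that $\Theta|_Y=\frac1kG$, where $G$ is prime of degree $k$. Let $k\ge2$. The divisor $\frac1kG+\frac15f|_Y$ is the average of $\frac2kG$ and $\frac25f|_Y$, so it is lc outside a finite set. Its degree is $1+\frac25n\le n-2$, and lemma \ref{isol}(a) applies.

Let $k=1$. We have to show that $\frac15f|_G$ is lc. For $n=5$, $G$ is a ruling, on which $f$ has order at most 5 at any point. For $n\ge7$, the non-lc locus of $\frac15f|_G$ on $G\cong\bP_{n-4}$ lies in $\Sing(f|_G)$. This set has dimension at most 1 and misses the vertex. Since $\frac25n\le n-4$, lemma \ref{isol}(a), applied on a general hyperplane of $G$, shows that the non-lc locus contains no curve. Applied on $G$, it shows that the locus is empty.
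\end{proof}

\noindent{\bf The fibration $V=U_P\to\PP^1$.} Let $E\cong P\times\PP^1$ be the exceptional divisor and $F=H-E$ the class of a fiber. Then $-K_V=H+F$. We identify the fibers $F_t$ with the hyperplanes through $P$.

Since $\dim\Sing V\le1$ and $n\ge5$, the hypersurface singularities of $V$ are factorial. Let $v$ be a valuation with center in $\Sing V$. Its center on $U$ has dimension at most 1, and some hyperplane $H_0\supset P$ is smooth at the generic point of this center. Hence
$$
A_V(v)=A_U(v)-v(E)\ge A_U(v)-v(H_0)\ge n-2 .
$$
Thus $V$ is terminal, and $V\to\PP^1$ is a Mori fibration.

Let $P=\{x_1=x_2=0\}$ and $s=x_1/x_2$. Over the affine $s$-line, $V$ is the double cover
\begin{equation}\label{eqV}
w^2=\Phi(sx_2,x_2,\dots,x_n,z)
\end{equation}
of $\Aff^1\times\bP_{n-1}$. Choose a general projection $\bP_{n-1}\dashrightarrow B$. Then $x_2$ is a coordinate along its fibers, and \eqref{eqV} takes the form
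\begin{equation}\label{cone}
w^2=f_P+x_2s'.
\end{equation}
At a singular point of $V$ in the fiber $s=0$ we have $w=x_2=s'=0$. At this point $\partial s'/\partial s=\partial\Phi/\partial x_1\ne0$, because $U$ is smooth. So $V\to B$ is of type II there, with $\{\xi,\xi'\}=\{x_2,s'\}$ and $f_0=f_P$.

\section{Excluding maximal singularities on $U$.}\label{sec4}

Let $\cM\subset|dH|$ be a pencil without fixed components, and let $D=\frac2d\cM$. Then $\deg D^2=4$.

\begin{lemma}\label{codim2}
If $Y\subset U$ is irreducible of codimension 2 and $\mult_YD>1$, then $Y\in\cP$.
\end{lemma}

\begin{proof}
Clearly $\deg Y\le3$. Let $Y'\subset\PP^{n-1}$ be the closure of the image of $Y$.

Suppose first that $\dim Y'=n-3$, so that $Y$ is a union of curves $C_p$. The surface over a secant line of $Y'$ has degree 1 and contains two such curves, along which $D$ has multiplicity greater than 1. So this surface lies in $\Bas\cM$. The secant variety of $Y'$ therefore has dimension $n-3$, and $Y'$ is linear.

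Suppose now that $Y'$ is a hypersurface. A general curve $C_p$ over $Y'$ is not in $\Bas\cM$, and $D\cdot C_p=2$. So it meets $Y$ in only one point. Hence $O\notin Y$, and $Y\to Y'$ is finite and birational. If $\iota Y=Y$, then $Y$ lies in the divisor $\{w=0\}$. This divisor is smooth of degree $n$, and its Picard group is $\ZZ H$, so $\deg Y\ge n$, a contradiction. Thus $\iota Y\ne Y$.

We bound $\mu'=\mult_{\iota Y}D$ from below by the usual cone construction for double covers (compare \cite{PDS}). Let $\Gamma$ be the normalization of a general curve on $Y$, of degree $k$. Let $\tau$ be the fiber coordinate on the line bundle $H|_\Gamma$. For general $\partial$, the flow $\exp(\tau\partial)$ maps a neighborhood of the zero section to $\bP_n$. Pull back the double cover. Since $\partial\Phi\ne0$ at the zeros of $w|_\Gamma$, the resulting surface is smooth along $\{\tau=0\}=\Gamma+\iota\Gamma$. On this surface $\Gamma\cdot\iota\Gamma=nk$ and $(\iota\Gamma)^2=(1-n)k$. The pull-back of $D$ contains $\Gamma$ with coefficient greater than 1, and $\iota\Gamma$ with coefficient exactly $\mu'$. Intersecting with $\iota\Gamma$ gives $2>n-(n-1)\mu'$, so $\mu'>\frac34$.

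It follows that $(1+\frac9{16})\deg Y<4$. So $Y'$ is a hyperplane or a quadric. It is normal, hence $Y\cong Y'$, and the ideal of $Y$ is generated by three polynomials $q(x)$, $z-q_2(x)$, $w-q_n(x)$. Write $w^2-\Phi$ as a combination of them. The three coefficients have positive degrees, so they have a common zero on $Y$, because $\dim Y\ge3$. This zero is a singular point of $U$, a contradiction.
\end{proof}

\begin{proposition}\label{Uprop}
If $\mult_PD\le1$ for all $P\in\cP$, then the pair $(U,D)$ is canonical.
\end{proposition}

\begin{proof}
Suppose that $v(D)>A_U(v)-1$. Let $L$ be the center of $v$, and let $p\in L$ be a general point. By (F1), (F2) and lemmas \ref{mult} and \ref{codim2}, we have $\dim L\le1$ and $w|_L=0$.

Choose general projections $\bP_n\dashrightarrow S\dashrightarrow B$, the first of them given by $\partial$. Then $\partial\Phi(p)\ne0$. So $U\to B$ is of type I at $p$, with fiber coordinates $x$ and $w$, where $x$ is a fiber coordinate of $S\dashrightarrow B$. Take for $\xi$ the one of smaller depth. Thus $r\le r(x)$, and by lemma \ref{deriv} every regular vector field along the fibers of $U\to B$ lowers the values of functions by at most $\rho$.

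By \eqref{discr}, $v(D)-\rho>a+r$. Proposition \ref{local} gives $\psi(D^2)>4(a+r)/r$. We get a contradiction by showing that
\begin{equation}\label{goal}
\psi(Y)\le\frac{a+r}{r}\deg Y
\end{equation}
for every component $Y\supset L$ of $D^2$.

Let $Y\notin\cP$. Then $Y$ lies in at most one hyperplane, so its image under the general projection to $S$ has degree at least 2. The push-forward of $Y$ has degree $2\deg Y$. By lemma \ref{isol}(b), its value is at most $(A_S(v)-1)\deg Y=(a+r(x))\deg Y$. Now \eqref{goal} follows from lemma \ref{upper}(b).

Let $Y=P=\{x_1=x_2=0\}$. Put $\mu=\mult_P\cM\le d/2$. Let $g$ be the equation of a general member of $\cM$, and let $Q(x_1,x_2)$ be its leading form along $P$. It has degree $\mu$, and its coefficients are sections of $(d-\mu)H|_P$. For a regular vector field $\zeta$ along the fibers of $U\to B$, put $h=\zeta^\mu g$. Then
$$
h|_P=\mu!\,Q(\zeta x_1,\zeta x_2),\qquad v(h)\ge\tfrac d2\,(v(D)-\rho)>\tfrac d2\,(a+r).
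$$
We claim that $\zeta$ can be chosen so that the push-forward $G$ of $\dv(h|_P)$ to $B$ is defined and satisfies
\begin{equation}\label{norm}
v(G)\le2da .
\end{equation}
Then lemma \ref{upper}(a) gives $\psi(P)\le4a/(a+r)\le(a+r)/r$, as required.

First try $\zeta=2w\partial$, which is regular on $U$. Then $h|_P$ is a constant multiple of $w^\mu Q(\partial x_1,\partial x_2)$, and it is non-zero because $\partial$ is general. Thus
$$
G=\mu f_P+2(d-\mu)\Theta,\qquad \deg\Theta=1 .
$$
There are three cases.

\smallskip
\noindent{\it The case A): $L$ is a point.} By lemma \ref{base}, $v(f_P)\le\frac{10}3a$ and $v(\Theta)+\frac15v(f_P)\le a$. Hence $v(f_P)+2v(\Theta)\le4a$, and
$$
v(G)=\mu\bigl(v(f_P)+2v(\Theta)\bigr)+2(d-2\mu)v(\Theta)\le2da .
$$

\smallskip
\noindent{\it The case B): $L$ is a curve not contained in $\Sing P$.} We identify $L$ with its image in $B$. Then $\mult_LG\le\mu+2(d-\mu)\le2d$, and \eqref{norm} follows from (F1).

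\smallskip
\noindent{\it The case C): $L$ is a curve in $\Sing P$.} Here we change $\zeta$, again aiming at $\mult_LG\le2d$. Use $x_1,x_2$ and the coordinates of $B$ as coordinates on $\bP_n$. Put $\partial_i=\partial/\partial x_i$ and $\Phi_i=\partial_i\Phi$. Since $U$ is smooth, $\Phi_1$ and $\Phi_2$ have no common zero on $L$. In particular, neither vanishes identically on $L$. For a general constant $c$ let
$$
\zeta=\Phi_2\partial_1+(cw-\Phi_1)\partial_2 .
$$
This vector field is regular on $U$, since $\zeta w=\frac c2\Phi_2$.

The binary form $N=Q\cdot\iota Q$ has coefficients of degree $2(d-\mu)$ on $B$. At the generic point of $L\subset B$ write
$$
N=\sum_j\gamma_j\,x_1^{2\mu-j}(\Phi_1x_1+\Phi_2x_2)^j .
$$
Extend the valuation $\mult_L$ to $\CC(P)$. The value of $w$ is then $\theta=\frac12\mult_Lf_P\le\frac n2$. Since $c$ is general and Gauss valuations are multiplicative,
$$
\mult_LG=\min_j\,(\mult_L\gamma_j+j\theta).
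$$
Let $i=\min_j\mult_L\gamma_j$, and let $j$ be the least index attaining this minimum. Apply a suitable partial derivative of order $i$ in the homogeneous coordinates of $B$ to $N$, and restrict to $L$. We get a non-zero binary form with coefficients of degree at most $2(d-\mu)-i$, divisible by $(\Phi_1x_1+\Phi_2x_2)^j$. The polynomials $\Phi_1,\Phi_2$ have degree $2n-1$ and no common zero on $L$. By Gauss's lemma, the quotient has regular coefficients on the normalization of $L$. Hence $i+(2n-1)j\le2(d-\mu)$, and
$$
\mult_LG\le i+j\theta\le2d .
$$
Again (F1) gives \eqref{norm}.
\end{proof}

\section{Excluding super-maximal singularities over non-singular points.}\label{sec5}

Let $V=U_P$, and let $\cM\subset|kH+\mu F|$, $k>0$, be a pencil on $V$ without fixed components. Put $D=\frac1k\cM$ and $b=\mu/k$. Write
$$
D^2=Z^h+\sum_tZ_t,\qquad\delta_t=\deg Z_t,
$$
where $Z^h$ is horizontal and $Z_t\subset F_t$. The cycles $D\cdot F_t$ and $Z^h\cdot F_t$ have degree 1. Since $H$ is nef,
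\begin{equation}\label{sum}
\sum_t\delta_t\le D^2\cdot H^{n-2}=1+2b .
\end{equation}

\begin{lemma}\label{horiz}
If the center of $v$ dominates $\PP^1$, then $v(D)\le A_V(v)-1$.
\end{lemma}

\begin{proof}
It suffices to show that $(F,D|_F)$ is canonical for a general fiber $F$. On the smooth part of $F$ this follows from (F1), (F2) and lemma \ref{mult}.

A singular point $p$ of $F$ lies on a curve in $\Sing V$ transversal to $F$. By \eqref{cone}, the tangent quadric of $V$ at $p$ has rank at least 3. The tangent line to the curve lies in its kernel, so the tangent quadric of $F$ has the same rank. Hence a general surface section of $F$ through $p$ has an $A_1$-point at $p$. If $p$ were a non-canonical center, the restriction of $D$ to this surface would not be lc. Applying (F2) on its smooth double cover, we would get $\mult_p(Z^h\cdot F)>2$. This contradicts lemma \ref{mult}.
\end{proof}

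\begin{proposition}\label{Vprop}
Let $v$ be a valuation exceptional over $V$, with center in $F_t$, such that
$$
v(D)=A_V(v)-1+e\,v(F_t),\qquad e>0 .
$$
Then $\delta_t>3+2e$.
\end{proposition}

The proof takes up the rest of this section and the next one. We use the equation \eqref{eqV}, with $F=F_t=\{s=0\}$. We write $\delta=\delta_t$ and $\sigma=v(s)$, and assume that $\delta\le3+2e$.

Let $g$ be the equation of a general member of $\cM$, and let $N=g\cdot\iota g$. This is a form of degree $2k$ on $\bP_{n-1}$, with coefficients in $\CC[s]$. The form $N|_{s=0}$ vanishes to order greater than $k$ along at most one prime divisor, and such a divisor is a hyperplane. If it exists, let $P_1\in\cP$ be its preimage in $F$. Otherwise put $P_1=P$.

Now choose a general projection $\bP_{n-1}\dashrightarrow B$, given by $\partial$. Near $s=0$, the cycle $D^2$ is finite over $\Aff^1\times B$. Let $L$ be the center of $v$, and let $p\in L$ be a general point.

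If $V$ is smooth at $p$, then $\mult_pD>1$ by (F1). Applying lemma \ref{mult} to $D\cdot F$, we see that $\dim L\le1$, that $w|_L=0$, and that $F$ is smooth at $p$. So $V\to B$ is of type I, and we take $\xi=s$.

If $V$ is singular at $p$, then so is $F$, hence $L=\{p\}$. The germ is of type II, and we take for $\xi$ the one of $x_2,s'$ that has smaller depth. Since $s$ is a regular function of $x_2$, $s'$ and the point of $B$, we get $r\le r(s)$ from \eqref{depth}.

Thus $r\le r(s)$ in both cases. By \eqref{discr} and proposition \ref{local},
\begin{equation}\label{lower}
v(D)=a+r+\rho-\eps+e\sigma,\qquad
\psi(Z_t)+\psi(Z^h)\ge\frac{4(a+r-\eps+e\sigma)}{r}.
\end{equation}
Put
$$
\vartheta=\max\{v(f_P),v(f_{P_1})\},\qquad
\tau=a+\dim L-\tfrac15\vartheta,\qquad\tau'=\min\{\tau,a\}.
$$
Lemma \ref{base} and (F1) give
\begin{equation}\label{theta}
\vartheta\le\tfrac{10}3(a+\dim L),\qquad v(\Theta)\le\tau'
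\end{equation}
for every effective $\QQ$-divisor $\Theta$ of degree 1 on $B$. Finally, define $y$ by $\psi(Z_t)=\delta y$, with $y=0$ if $\delta=0$.

\begin{lemma}\label{bounds}
We have
\begin{gather}
\psi(Z^h)\le\frac{2\tau'}{\sigma},\qquad
\psi(Z^h)\le\frac{2(\tau+r(s)-\sigma)}{r(s)},\qquad
y\le\frac{2\sigma}{r(s)},\label{easy}\\
y\le\max\left\{\frac{\vartheta}{a+r+e\sigma},\ \frac{2\tau'}{a+r-\eps+e\sigma}\right\}.\label{hard}
\end{gather}
\end{lemma}

\begin{proof}
Let $G$ be the push-forward of $Z^h$ to $\Aff^1\times B$. Its restriction to $\{s=0\}$ has degree 2. Lemma \ref{upper}(a) with $h=s$ gives the first inequality.

By lemma \ref{base} and inversion of adjunction, $\{s=0\}+Y+\frac12G+\frac15f$ is lc at the image of $p$, both for $f=f_P$ and for $f=f_{P_1}$. Since $v(Y)\ge1-\dim L$, this gives $\frac12v(G)\le\tau+r(s)-\sigma$. Lemma \ref{upper}(b) yields the second inequality. It also yields the third, because the push-forward of $Z_t$ is $2\delta\{s=0\}$.

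We prove \eqref{hard} by bounding $\psi(Y)/\deg Y$ for each component $Y$ of $Z_t$. By lemma \ref{deriv}, applied to $V\to\Aff^1\times B$, the regular vector field $2w\partial$ lowers values by at most
$$
A_V(v)-A_B(v)-r(s)\le\rho-\eps .
$$
Hence $\partial$ lowers values by at most $\rho-\eps+v(w)$.

Let $Y\ne P_1$, and put $h=\partial^kN$, a form of degree $k$. We claim that $h$ does not vanish on $Y$. Fix a general point $(x,z)$ of the cone over the image of $Y$. Up to a constant, $h(x,z)$ is the coefficient of $u^k$ in
$$
N|_{s=0}\bigl(x+uc,\ z+u\,\ell(x)+\tfrac12u^2\ell(c)\bigr).
$$
As $\partial$ varies, $c$, $\ell(x)$ and $\ell(c)$ are algebraically independent. If this coefficient vanished for all $\partial$, all partial derivatives of $N|_{s=0}$ of order $k$ would vanish at $(x,z)$. The derivatives of lower order have positive degree, so they would vanish too, by Euler's formula. This contradicts the choice of $P_1$, and proves the claim.

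Since $v(D)>\rho$, lemma \ref{conj} gives $v(\iota g)\ge k(v(w)-\eps)$. Therefore
$$
\tfrac1kv(h)\ge v(D)+(v(w)-\eps)-(\rho-\eps+v(w))=a+r-\eps+e\sigma .
$$
The push-forward of $Y\cdot\dv h$ has degree $2k\deg Y$. By lemma \ref{upper}(a), $\psi(Y)/\deg Y$ is at most the second fraction in \eqref{hard}.

Let $Y=P_1$, and let $j\le k$ be the order of $g|_F$ along $P_1$. Put $h=(2w\partial)^jg$. Its restriction to $P_1$ is $w^j$ times a non-zero form of degree $k-j$. So the push-forward of $\dv(h|_{P_1})$ has value at most $j\vartheta+2(k-j)\tau'$. On the other hand,
$$
v(h)\ge kv(D)-j(\rho-\eps)\ge j(a+r+e\sigma)+(k-j)(a+r-\eps+e\sigma).
$$
The quotient of these two bounds does not exceed the maximum in \eqref{hard}.
\end{proof}

Since $\delta\le3+2e$ and $y\le2\sigma/r$, we have $\delta y\le3y+4e\sigma/r$. So \eqref{lower} gives
\begin{equation}\label{three}
3y+\psi(Z^h)\ge\frac{4(a+r-\eps)}r .
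\end{equation}
By \eqref{easy}, $\psi(Z^h)\le2-y+2\tau/r$. Hence
\begin{equation}\label{ylow}
y\ge1+\frac{2a-\tau-2\eps}{r}.
\end{equation}

For the rest of this section $V$ is smooth at $p$, so that $\eps=0$ and $r=r(s)$.

\medskip
\noindent{\bf The case A: $L$ is a point.} Here $\tau\le a$, so \eqref{ylow} gives $y\ge(a+r)/r\ge4a/(a+r)$. This contradicts \eqref{theta} and \eqref{hard}.

\medskip
\noindent{\bf The case B: $L$ is a curve.} We use that $a,r,\rho,\sigma$ are positive integers and that $\sigma\le r$. The inequality \eqref{ylow} reads
$$
ry\ge a+r-1+\tfrac15\vartheta .
$$
Since $(a+r)(a+r-1)\ge2ar$, it excludes $y<2a/(a+r)$. Thus \eqref{hard} gives $y\le\vartheta/(a+r+e\sigma)$, and we obtain
\begin{equation}\label{int}
\vartheta\,(4r-a)>5(a+r)(a+r-1).
\end{equation}
Together with \eqref{theta} this implies
$$
3r^2-(2a+11)r+5a^2-a<0 .
$$
For $a\ge3$ this polynomial in $r$ has negative discriminant. For $a=2$ it is $3(r-2)(r-3)$, which is non-negative at integers. So $a=1$. This means that $n=5$ and that $v$ restricts on $B$ to the multiplicity along a curve. Hence $\vartheta\le5$, and \eqref{int} gives $r\le2$. We compare \eqref{lower} with lemma \ref{bounds} in the three remaining cases.

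If $r=\sigma=2$, then $\delta y\le5$ and $\psi(Z^h)\le1$, whereas their sum is at least $6+4e$.

If $r=2$ and $\sigma=1$, then $\delta y\le3+2e$ and $\psi(Z^h)\le2$, whereas their sum is at least $6+2e$.

If $r=\sigma=1$, then $\delta y\le6+4e$ and $\psi(Z^h)\le2$, and their sum is at least $8+4e$. So $y=2$, and both inequalities of proposition \ref{local} are equalities. Thus $v(D)=2\rho$, that is, $\rho=2+e$. As $\rho$ is an integer, $e\ge1$. But then $y\le5/(2+e)<2$.

This proves proposition \ref{Vprop} when $L\not\subset\Sing V$.

\section{Excluding super-maximal singularities over singular points.}\label{sec6}

Now let $L$ be a singular point of $V$. We have $2\eps\le v(\xi)\le r$, and the equation \eqref{cone} shows that $2\eps\le v(f_P)\le\vartheta$. By \eqref{ylow}, $y>0$. By \eqref{easy}, $y\le2$ and $\psi(Z^h)\le4\tau/(ry)$.

All the inequalities that we need are homogeneous, so we divide $a,\eps,\vartheta,\tau$ by $r$ and keep the same letters. Then
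$$
\tau=a-\tfrac15\vartheta,\qquad 2\eps\le1,\qquad2\eps\le\vartheta\le\tfrac{10}3a,
$$
and \eqref{ylow} and \eqref{three} give
\begin{gather}
y\ge1+a+\tfrac15\vartheta-2\eps,\label{s1}\\
3y+\frac{4\tau}y\ge4a+2 .\label{s2}
\end{gather}
Since $e>0$, \eqref{hard} leaves two possibilities.

\medskip
\noindent{\bf The case A: $y<2\tau/(1+a-\eps)$.} Using \eqref{s1} and $\vartheta\ge2\eps$, we get
$$
\left(1+a-\tfrac85\eps\right)(1+a-\eps)<2a-\tfrac45\eps .
$$
The left-hand side minus the right-hand side equals
$$
\left(a-\tfrac{13}{10}\eps\right)^2+1-\tfrac95\eps-\tfrac9{100}\eps^2,
$$
which is positive for $0\le\eps\le\frac12$. This is a contradiction.

\medskip
\noindent{\bf The case B: $y(1+a)<\vartheta$.} From $\vartheta\le\frac{10}3a$, and from \eqref{s1} with $2\eps\le1$, we obtain
\begin{equation}\label{range}
\frac{3y}{10-3y}<a<\frac{4y}{5+y}.
\end{equation}
In particular $a<y$. From \eqref{s1} with $2\eps\le\vartheta$ we get $y\ge1-\frac53a>1-\frac53y$. Thus $\frac38<y\le2$.

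Substituting $\tau<a-\frac15y(1+a)$ into \eqref{s2}, we find
$$
15y^2-14y+(20-24y)\,a>0 .
$$
The left-hand side is linear in $a$. At the two ends of the interval \eqref{range} it equals
$$
-\frac{5y(3y-4)^2}{10-3y}\qquad\text{and}\qquad\frac{5y(3y-1)(y-2)}{5+y}.
$$
Neither value is positive. This contradiction completes the proof of proposition \ref{Vprop}. \qed

\section{Conclusion.}\label{sec7}

Let $\cM\subset|dH|$ be a pencil on $U$ without fixed components. Let $W$ be a smooth projective model that dominates $U$ and on which the strict transform $\cM_W$ is free. For rational $c>0$ denote by $\kappa(c)$ the Iitaka dimension of $K_W+c\cM_W$. It does not depend on the choice of $W$.

\begin{proposition}\label{tri}
One of the following holds:
\begin{itemize}
\item[(i)] the pair $(U,\frac2d\cM)$ is canonical, and so $\kappa(\frac2d)=0$;
\item[(ii)] $\kappa(c)=1$ for some $c$;
\item[(iii)] $\cM$ is composed with a pencil $|H-P|$, and so $\kappa(c)=-\infty$ for all $c$.
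\end{itemize}
\end{proposition}

\begin{proof}
If (i) fails, then $\mu=\mult_P\cM>d/2$ for some $P\in\cP$, by proposition \ref{Uprop}. On $V=U_P$ the strict transform of $\cM$ lies in $|kH+\mu F|$, where $k=d-\mu\ge0$. If $k=0$, we get (iii).

Let $k>0$. In the notation of section \ref{sec5}, $b>1$ and $K_V+D\sim_\QQ(b-1)F$. We may assume that there is a morphism $\phi:W\to V$. Then
$$
K_W+\tfrac1k\cM_W\sim_\QQ(b-1)\phi^*F+\sum_v\bigl(A_V(v)-1-v(D)\bigr)E_v,
$$
where $E_v$ runs over the $\phi$-exceptional divisors. The horizontal ones have non-negative coefficients by lemma \ref{horiz}. Let $e_t\ge0$ be the least number such that the part of the sum lying over $t$ becomes effective after adding $e_t\phi^*F_t$. By proposition \ref{Vprop}, $\delta_t>3+2e_t$ whenever $e_t>0$. So \eqref{sum} gives $\sum e_t<b-1$, and $\kappa(\frac1k)\ge1$. Pushing forward to $V$, we see that $\kappa(\frac1k)\le1$.
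\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $U\dashrightarrow S'$ be a dominant map to a projective variety of positive dimension, with irreducible uniruled general fibers. Let $\cM\subset|dH|$ be the strict transform of a general pencil in $|2A'|$, where $A'$ is very ample on $S'$. Then $d\ge2$. Each class $K_W+c\cM_W$ is negative on a covering family of rational curves in the fibers, so we are in case (iii). A general member of $\cM$ is then a union of $d$ members of $|H-P|$. For $\dim S'\ge2$ this contradicts Bertini's theorem. So $S'$ is a curve, and the general fibers are the members of $|H-P|$. In particular, any Mori fibration birational to $U$ with a base of positive dimension defines the same Mori structure as some $U_P\to\PP^1$.

Now let $\chi:U\dashrightarrow U'$ be a birational map to a $\QQ$-factorial terminal Fano variety of Picard rank 1. Take a general pencil $\cM'$ in a very ample system $|-mK_{U'}|$, $m\ge2$, and let $\cM$ be its strict transform on $U$. We may assume that $W$ dominates $U'$. The pair $(U',\frac1m\cM')$ is terminal. So $K_W+\frac1m\cM_W$ is $\QQ$-linearly equivalent to a combination, with positive coefficients, of all the divisors exceptional over $U'$. It follows that $\kappa(c)$ equals $-\infty$ for $c<\frac1m$, equals $0$ for $c=\frac1m$, and equals $n$ for $c>\frac1m$.

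Hence we are in case (i), with $\frac2d=\frac1m$. The unique effective divisor in the class of $K_W+\frac1m\cM_W$ is then exceptional over $U$. So every divisor exceptional over $U'$ is exceptional over $U$. The numbers of exceptional divisors over $U$ and $U'$ are equal, since both varieties are $\QQ$-factorial of Picard rank 1. Thus $\chi$ is an isomorphism in codimension 1. As both varieties are Fano, $\chi$ is an isomorphism. Taking $U'=U$, we get $\Bir(U)=\Aut(U)$.
\end{proof}

\end{document}
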